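\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{noitemsep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N}
\newcommand{\NI}{\N_\infty}
\newcommand{\Sp}{\mathbb S}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}[1]{\lVert #1\rVert}
\newcommand{\lar}[1]{\langle #1\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathsf R}
\newcommand{\SD}{\mathsf S}
\newcommand{\CT}{\mathsf{CT}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\LPO}{\mathsf{LPO}}
\newcommand{\WLPO}{\mathsf{WLPO}}
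\newcommand{\Unif}{\mathsf{Unif}}
\newcommand{\Joins}{\mathsf{Join}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Dis}{\mathsf{Dis}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\isRos}{\mathsf{isRosolini}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\Asm}{\mathbf{Asm}}

\title{Partial Functions, Church's Thesis and Countable Choice\\ in Univalent Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Knapp showed that countable choice and Church's thesis together identify the Rosolini partial functions $\N\rightharpoonup\N$, the disciplined maps and the computable partial functions. We determine how much choice this needs. The identification is equivalent to Church's thesis together with a uniformity principle, which sits in a chain: countable choice, uniformity, closure of the Rosolini propositions under countable joins, and the dominance axiom. We show that every implication in the chain is strict and that the dominance axiom is unprovable, even with univalence, Church's thesis and Markov's principle. In particular, Church's thesis does not even make the Rosolini partial functions compose. Finally, we construct a model of univalent type theory with Church's thesis, Markov's principle and countable and dependent choice. This settles a problem left open by Knapp and by Swan and Uemura.
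\end{abstract}

\section*{Introduction}

Church's thesis ($\CT$) says that every total function $\N\to\N$ is computable. It cannot be extended to all partial functions, since one can write down a partial function defined exactly off the halting set. One would still like a class of partial functions, described without mention of programs, to which the thesis does extend. The natural candidates are those whose extents of definition are \emph{Rosolini propositions}~\cite{Ros}, that is, of the form $\lar\alpha:=\exists n.\,\alpha_n=1$ for some binary sequence $\alpha$.

Knapp's thesis~\cite{Knapp}, building on work with Escard\'o~\cite{EK}, examines this class and three variants in univalent type theory. Its main theorem (Section~9.3 there) is that, under countable choice ($\CC$) and $\CT$, all four coincide with the computable partial functions. Two questions remain. Is choice needed? And can the two hypotheses hold together in a univalent setting?

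Write $\R$ for the set of Rosolini propositions. Besides $\CC$, three principles are relevant.
\begin{description}
\item[$\Unif$:] for every $A:\N\to\R$ there exists $\beta:\N\to2^\N$ with $A_n\leftrightarrow\lar{\beta_n}$ for all $n$.
\item[$\Joins$:] for every $A:\N\to\R$, the proposition $\exists n.\,A_n$ is Rosolini.
\item[$\Dom$:] if $\isRos(P)$ and $P\to\isRos(Q)$, then $\isRos(P\times Q)$.
\end{description}
The last is the dominance axiom, which is equivalent to the choice principle of Escard\'o and Knapp. It is known that
\[\CC\Rightarrow\Unif\Rightarrow\Joins\Rightarrow\Dom.\]

By \emph{univalent type theory} we mean Martin-L\"of type theory with $\Pi$, $\Sigma$, identity types, finite coproducts, $\N$, a countable chain of univalent universes, and propositional truncations given by their universal property. We write $\MP$ for Markov's principle and $\LPO$ for the limited principle of omniscience. Consistency is relative to ZFC with countably many inaccessible cardinals.

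\begin{main}\label{A}
The five classes in Knapp's theorem coincide if and only if $\CT$ and $\Unif$ hold. The Rosolini partial functions $\N\rightharpoonup\N$ are closed under composition if and only if $\Dom$ holds.
\end{main}

\begin{main}\label{B}
Univalent type theory with $\CT$ and $\MP$ is consistent with each of the following:
\begin{enumerate}
\item $\neg\Dom$;
\item $\Dom$ and $\neg\Joins$;
\item $\Joins$ and $\neg\Unif$;
\item $\Unif$ and $\neg\CC$;
\item $\CC$ for arbitrary type families, together with dependent choice.
\end{enumerate}
\end{main}

So the chain can be cut at each of its five positions. By~(4), Theorem~\ref{A} has a strictly weaker hypothesis than Knapp's theorem. By~(3), that hypothesis cannot be dropped, or replaced by $\Joins$ or $\Dom$. By~(5), Knapp's hypotheses are consistent with univalence.

The failure of $\Dom$ is not special to Church's thesis. Call a sentence \emph{analytic} if it is first order with quantifiers over $\N$ and $\N^\N$. Examples are $\CT$, $\MP$ and $\LPO$.

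\begin{main}\label{C}
Let $\cS$ be a base with a set of Rosolini propositions (Definitions~\ref{def:base} and~\ref{def:S}) in which $\neg\LPO$ holds. Then some nontrivial model of univalent type theory satisfies $\neg\Dom$ and every analytic sentence true in $\cS$.
\end{main}

The hypothesis cannot be omitted, since $\LPO$ makes Rosolini propositions decidable and so implies $\Unif$.

\subsection*{Summary of contributions}

The main contributions are Theorems~\ref{B} and~\ref{C}. Theorem~\ref{A} is elementary. Its computability part is essentially Forster's observation~\cite{For} that $\CT$ enumerates the step-indexed partial functions without choice. Swan and Uemura~\cite{SU} proved $\CT$ and $\MP$ consistent with univalence, and these two facts already give Knapp's conjecture that the disciplined maps can consistently all be computable. Swan's axiom of computable choice~\cite{Swan} supplies choice for $\neg\neg$-stable relations on $\N$, which with $\CT$ and $\MP$ gives $\Unif$. Whether full countable choice can be added is asked in~\cite[Section~7]{SU}, and a model of $\CC$ and $\CT$ is the first item of further work in~\cite{Knapp}.

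On the negative side, $\CC$ is unprovable in univalent type theory~\cite{CMR,CRS}. Knapp describes the weaker principle $\Dom$ as unprovable, but the result he cites concerns $\CC$. De Jong, Kraus, Mohammadzadeh and Nordvall Forsberg~\cite[Section~8]{JKMN} remark that $\Joins$ does not seem provable, because it implies $\Dom$. We know of no earlier proof of Theorem~\ref{C} or of any part of Theorem~\ref{B}.

Section~\ref{sec:which} proves Theorem~\ref{A}. Section~\ref{sec:cubical} recalls cubical models. Sections~\ref{sec:monoid} and~\ref{sec:sep} build the four separating models, and Section~\ref{sec:cc} builds the model of countable choice.

\section{Which partial functions are computable}\label{sec:which}

In this section we assume only function extensionality, proposition extensionality and truncations. The symbols $\exists$ and $\vee$ are always truncated. Let $\NI$ be the set of binary sequences with at most one $1$. Keeping only the first $1$ shows that $2^\N$ and $\NI$ present the same Rosolini propositions.

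A partial function $f:\N\rightharpoonup\N$ assigns to each $n$ a proposition $P_n$, its extent, and a map $P_n\to\N$. A \emph{Rosolini structure} on $P$ is an $\alpha:\NI$ with $P=\lar\alpha$. It is a \emph{semidecision procedure} if $\alpha$ is computable. The classes of~\cite{Knapp} are as follows.
\begin{itemize}
\item $f\in\Par_\R$ if for each $n$ there exists a Rosolini structure on $P_n$.
\item $f\in\Dis_\R$ if there exists a function assigning to each $n$ a Rosolini structure on $P_n$. These are the \emph{disciplined} maps, in the form given in~\cite[Section~5.10]{Knapp}.
\item $\Par_\SD$ and $\Dis_\SD$ are defined likewise with semidecision procedures.
\item $f\in\Comp$ if there exists a program computing $f$.
\end{itemize}
Counting the steps of a program gives the first inclusion below, and the others are immediate:
\[\Comp\subseteq\Dis_\SD\subseteq\Dis_\R\subseteq\Par_\R,\qquad \Dis_\SD\subseteq\Par_\SD\subseteq\Par_\R.\]

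\begin{lemma}\label{lem:two}
We have $\Comp=\Dis_\R$ if and only if $\CT$ holds, and $\Dis_\R=\Par_\R$ if and only if $\Unif$ holds.
\end{lemma}
\begin{proof}
Total functions are disciplined, so $\Comp=\Dis_\R$ gives $\CT$. Conversely, let $f$ be disciplined. Computability is a proposition, so we may take $\beta_n:\NI$ with $P_n=\lar{\beta_n}$. Put $h(n,k)=0$ if $\beta_n(k)=0$. Otherwise $f(n)$ is defined, and we let $h(n,k)$ be its value plus one. By $\CT$ the total function $h$ is computable. Searching for a nonzero $h(n,k)$ and subtracting one computes $f$.

Applying $\Unif$ to the extents shows $\Par_\R\subseteq\Dis_\R$. For the converse, given $A:\N\to\R$, consider the partial function with extents $A_n$ and value $0$.
\end{proof}

\begin{lemma}\label{lem:dom}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Dom$;
\item $\Par_\R$ is closed under composition;
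\item for all $\alpha:\NI$ and $A:\N\to\R$, the proposition $\exists n.\,(\alpha_n=1)\wedge A_n$ is Rosolini.
\end{enumerate}
\end{lemma}
\begin{proof}
An extent of a composite has the form $Q=\Sigma_{p:P}Q'(p)$, with $P$ and each $Q'(p)$ Rosolini. Given $p:P$ we have $Q=Q'(p)$, and also $P\times Q=Q$. So (i) implies (ii).

For (iii) from (ii), take the constant partial function with extent $\lar\alpha$ whose value is the position of the $1$ in $\alpha$. Follow it by the partial function with extents $A_n$ and value $0$.

For (i) from (iii), let $P=\lar\alpha$ with $\alpha:\NI$, and put $A_n=(\alpha_n=1)\times Q$. Deciding $\alpha_n=1$ shows that $A_n$ is Rosolini, and $P\times Q$ is the proposition in (iii).
\end{proof}

Theorem~\ref{A} follows from the two lemmas and the inclusions. We also recover the chain of implications: $\Unif$ is an instance of $\CC$, it gives $\Joins$ by a pairing function, and (iii) is an instance of $\Joins$.

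\section{Cubical models and null types}\label{sec:cubical}

Our models are all found inside cubical models. We state here the results we use.

\begin{definition}\label{def:base}
A \emph{base} is a model of extensional type theory with $\Pi$, $\Sigma$, a unit type, finite colimits, W-types and a countable chain of universes. We require that every context be isomorphic to a closed type, and that the empty type have no closed element.
\end{definition}

A base has truncations, obtained by coequalising the projections $Y\times Y\to Y$. The assemblies $\Asm$ over Kleene's first algebra form a base~\cite{SU}. They satisfy $\CT$, $\MP$, $\neg\LPO$, and countable and dependent choice~\cite{vO}. Presheaves on a small monoid in a base again form a base~\cite{Hof,MoP}.

Let $\square$ be the category of the posets $2^n$ and monotone maps. For a base $\cP$ we have the following.
\begin{enumerate}[label=(C\arabic*)]
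\item The presheaves on $\square$ in $\cP$ carry a model $\cE$ of univalent type theory~\cite[Section~3]{SU}. Its types are families with a composition operation for open boxes whose sides are given by a decidable sieve. The universe $\U_k$ classifies the types with $k$-small fibres. A type is contractible if and only if it has an operation, natural in the cube, extending partial elements defined on decidable sieves~\cite{CCHM}.
\item The constant presheaf functor $\Delta$ sends families in $\cP$ to families of sets in $\cE$. It preserves $\Pi$, $\Sigma$, the empty and unit types and $\N$, and it sends equality to identity types~\cite{Uem,SU}.
\item In $\cE$ the nullification at any family of propositions exists. It preserves propositions, and it preserves each universe containing the family and its index type~\cite{RSS,SU}.
\end{enumerate}

Here $X$ is \emph{$K$-null} if the constant map $X\to(K\to X)$ is an equivalence. We use the following facts freely~\cite{RSS}. The $K$-null types are closed under $\Sigma$, identity types and arbitrary products, and hence under fibres and sequential limits. A $K$-null proposition implied by $K$ holds. An $X$-null type $X$ is contractible. If $K$ is a proposition, then $X$ is $K$-null as soon as the constant map has a retraction.

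Suppose a class of types is defined by nullity conditions, contains $\N$, and contains the subuniverses that it cuts out. It then contains the empty type and is closed under coproducts, as these can be built from $\N$, $\Sigma$ and identity types. Its subuniverses are univalent. So it is a model of univalent type theory once we supply truncations; see~\cite[Section~2.2]{CHS} for such inner models.

\begin{lemma}\label{lem:const}
If $F\to(\tr Y\to F)$ is invertible in $\cP$, in some context $\Gamma$, then $\Delta F$ is $\tr{\Delta Y}$-null in context $\Delta\Gamma$.
\end{lemma}
\begin{proof}
As $\Delta F$ is a set, maps $\tr{\Delta Y}\to\Delta F$ correspond to maps $f:\Delta Y\to\Delta F$ with $f(y)=f(y')$ for all $y,y'$~\cite{KECA}. By (C2), the type of such maps is $\Delta$ of the same type formed in $\cP$. That type is $\tr Y\to F$, which is isomorphic to $F$.
\end{proof}

\section{Sheaves on a monoid}\label{sec:monoid}

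We want to add a sequence of Rosolini propositions without adding a function $\N\to\N$. To do this we let everything vary over a type on which all functions to $\N$ are constant. We reason in the internal language of a base $\cS$.

Fix a small pointed type $Z$ which is \emph{connected}, meaning that every map $Z\to\N$ is constant. Fix also a map $\sigma:Z\to Z$, and let $\Diamond$ be either the identity or $\neg\neg$. Let $M=\N+Z$ be the monoid with elements $\sigma^k$ and $c_z$ and multiplication
\[\sigma^k\sigma^l=\sigma^{k+l},\qquad \sigma^kc_z=c_{\sigma^kz},\qquad c_zm=c_z.\]
It acts on $Z$, with $c_z$ acting as the constant map at $z$. Let $\cP$ be the base of right $M$-sets. A proposition in context $\Gamma$ is a predicate with $\varphi(\gamma)\to\varphi(\gamma m)$. Define
\[(j\varphi)(\gamma):=\big(\forall z.\,\varphi(\gamma c_z)\big)\wedge\Diamond\,\exists k.\,\varphi(\gamma\sigma^k).\]
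The multiplication rules show that $j\varphi$ is again such a predicate, that $\varphi\to j\varphi$, and that $jj\varphi\to j\varphi$. Taking the larger of two exponents shows that $j$ preserves conjunction. So $j$ is a local operator, and $j\bot=\bot$ because $Z$ has a point. An $M$-set $F$ is a sheaf when every equivariant map into $F$ from a $j$-dense right ideal of $M$ extends uniquely to $M$.

\begin{lemma}
For any small $Y$, the type $Y^Z$ with the action by precomposition is a sheaf. So is
\[\overline Y:=\{x:Z\to Y\mid\Diamond\,\exists k.\ x\sigma^k\text{ is constant}\}.\]
The natural numbers of $\cP$ form a sheaf.
\end{lemma}
\begin{proof}
Let $h$ be equivariant on a dense ideal, which contains every $c_w$. Since $c_wc_z=c_w$, the function $h(c_w)$ is constant; call its value $x(w)$. For $m$ in the ideal, $h(m)(z)=h(mc_z)(z)=x(mz)$. Thus $h(m)=xm$, and taking $m=c_w$ shows that $x$ is unique.

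Next, $\overline Y$ is the $j$-closure of the constant functions in $Y^Z$. Finally, by connectedness $\N^Z$ is $\N$ with the trivial action, which is the type of natural numbers of $\cP$.
\end{proof}

The exponential $F^\N$ consists of sequences with the componentwise action. In particular $\N^\N$, $2^\N$ and $\NI$ are the types of the same name in $\cS$, with trivial action. First-order formulas over sheaves are interpreted by the usual forcing relation. Equations and conjunctions are read literally, $\bot$ is never forced, disjunction is coded by $\exists$ over $\N$, and
\begin{align*}
\Vdash(\varphi\to\psi)(\gamma)&\iff\text{for all $m$, }\Vdash\varphi(\gamma m)\text{ implies }\Vdash\psi(\gamma m),\\
\Vdash\forall x.\,\varphi(\gamma,x)&\iff\text{for all $m$ and $x$, }\Vdash\varphi(\gamma m,x),\\
\Vdash\exists x.\,\varphi(\gamma,x)&\iff\big(\forall z\,\exists x.\Vdash\varphi(\gamma c_z,x)\big)\wedge\Diamond\,\exists k\,\exists x.\Vdash\varphi(\gamma\sigma^k,x).
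\end{align*}
So the negation of a sentence is forced exactly when the sentence is not.

Call a formula \emph{simple} if its bound variables range over $\N$, $\N^\N$ and retracts of these. Its parameters may also lie in sheaves $\overline Y$ or $\overline Y{}^\N$, and its terms may use maps $2^\N\to Y$ of $\cS$, regarded as producing constant functions.

\begin{lemma}\label{lem:points}
Let $\varphi$ be simple. If the parameters $\gamma$ are constant functions, then $\Vdash\varphi(\gamma)$ if and only if $\varphi$ holds of their values in $\cS$. In general, $\Vdash\varphi(\gamma)$ implies $\varphi(\gamma(z))$ for every $z$.
\end{lemma}
\begin{proof}
Constant parameters and the bound variables are fixed by $M$, and $Z$ has a point. So each forcing clause reduces to the ordinary truth condition. The second claim follows by applying the first to $\gamma c_z$.
\end{proof}

The next theorem adapts the method of Swan and Uemura~\cite{SU} to a local operator.

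\begin{theorem}\label{thm:transfer}
There is a nontrivial model $\cN$ of univalent type theory in which every forced sentence over small sheaves holds, each sheaf $F$ being read as $\Delta F$. In particular, $\cN$ satisfies every analytic sentence true in $\cS$.
\end{theorem}
\begin{proof}
Let $\cE$ be the cubical model over $\cP$. Consider the propositions $\tr{\Delta Y}$, indexed by $\Delta$ of the type of small $Y$ satisfying $j\tr Y$. Let $\cN$ consist of the types null for all of them. By Lemma~\ref{lem:const}, $\Delta F$ lies in $\cN$ for every family of sheaves $F$, and in particular $\N$ does.

For $k\ge1$, the subuniverse of null types in $\U_k$ is null: a retraction sends a family $X$ over $\tr{\Delta Y}$ to its product. These are the universes of $\cN$. The truncation of $X$ in $\cN$ is the nullification of $\tr X$, which exists by (C3). The empty type $\Delta0$ has no closed element.

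Let $Y$ be a family of small sheaves. Then $\Delta(j\tr Y)$ is a null proposition receiving a map from $\Delta Y$. Suppose $Q$ is another. Given an element of $\Delta(j\tr Y)$, the proposition $\tr{\Delta Y}$ belongs to our family and implies $Q$, so $Q$ holds. Hence $\Delta(j\tr Y)$ is the truncation of $\Delta Y$ in $\cN$.

By induction on formulas, the interpretation of $\varphi$ in $\cN$ is now equivalent to $\Delta$ of its interpretation in sheaves. The previous paragraph deals with $\exists$, and (C2) deals with the other cases. The last claim follows from Lemma~\ref{lem:points}.
\end{proof}

It remains to find the Rosolini propositions of $\cN$.

\begin{definition}\label{def:S}
A \emph{set of Rosolini propositions} in $\cS$ is a small type $\Sp$ with a surjection $q:2^\N\to\Sp$ such that $q\alpha=q\beta$ if and only if $\lar\alpha\leftrightarrow\lar\beta$.
\end{definition}

We identify $t:\Sp$ with the proposition $t=\top$, where $\top=q(1,1,\dots)$. Then $\Sp$ contains $\bot$ and is closed under $\wedge$ and $\vee$. In $\Asm$, quotients by $\neg\neg$-stable equivalence relations are effective, so $\Sp$ exists by $\MP$.

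\begin{lemma}\label{lem:R}
If $e:2^\N\to Y$ is surjective in $\cS$, then $e:2^\N\to\Delta\overline Y$ is surjective in $\cN$. Moreover, $\Delta\overline\Sp$ is the set $\R$ of $\cN$.
\end{lemma}
\begin{proof}
For $x:\overline Y$, each $xc_z$ is constant, and up to $\Diamond$ so is some $x\sigma^k$. This forces $\exists\beta.\,x=e\beta$. The description of the kernel of $q$ is a simple sentence, so it too is forced. By proposition extensionality, these two facts identify $\Delta\overline\Sp$ with the image of $\lar-$.
\end{proof}

Thus $\Unif$, $\Joins$ and condition (iii) of Lemma~\ref{lem:dom} become first-order sentences over $\overline\Sp$ and $\overline\Sp{}^\N$. An element $u:\overline\Sp$ is forced to be true exactly when $u(z)$ holds for all $z$.

\section{Separating the choice principles}\label{sec:sep}

In each of the four models, $Z$ is a type of sequences and $\sigma$ adds a fixed first term. The \emph{generic sequence} is $g_n(z)=z_n$. Each $g_n\sigma^{n+1}$ is constant, but no single power of $\sigma$ works for all $n$.

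We begin with forms of Rice's theorem and Phoa's principle, which are standard in synthetic computability~\cite{Bauer}. Recall that $\WLPO$ says $\neg t\vee\neg\neg t$ for all $t:\Sp$, and that $\WLPO$ and $\MP$ together give $\LPO$.

\begin{lemma}\label{lem:phoa}
If some $h:\Sp\to\N$ has $h(\bot)\ne h(\top)$, then $\WLPO$ holds. Under $\MP$ and $\neg\LPO$, every $h:\Sp\to\Sp$ satisfies $h(\bot)\to h(\top)$.
\end{lemma}
\begin{proof}
For the first claim, $h(t)=h(\top)$ gives $\neg\neg t$, and $h(t)\neq h(\top)$ gives $\neg t$.

For the second, suppose $h(\bot)$ and $\neg h(\top)$. Then $t\to\neg h(t)$ and $\neg t\to h(t)$. So $\neg\neg(t\vee h(t))$, and $\MP$ gives $t\vee h(t)$, hence $t\vee\neg t$. This is $\LPO$, a contradiction. So $h(\bot)\to\neg\neg h(\top)$, and we use $\MP$ again.
\end{proof}

\subsection{The dominance axiom}

We write $\top$ and $\bot$ also for the constant sequences in $\Sp^\N$.

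\begin{proof}[Proof of Theorem~\ref{C} and of Theorem~\ref{B}(1)]
Let $\Diamond$ be the identity, and put
\[Z=\{z:\Sp^\N\mid\WLPO\to\neg\neg\forall n.\,z_n\},\qquad\sigma z=(\top,z_0,z_1,\dots).\]
To see that $Z$ is connected, suppose $f:Z\to\N$ has $f(z)\ne f(\top)$. Apply Lemma~\ref{lem:phoa} to $t\mapsto f((z_n\vee t)_n)$ to obtain $\WLPO$. Then $\neg\neg(z=\top)$, which is a contradiction.

Suppose that Lemma~\ref{lem:dom}(iii) is forced. Apply it to $\alpha:\NI$ and the generic sequence. By the clause for $\exists$ and Lemma~\ref{lem:points}, there exist $k$ and $\beta:2^\N$ such that
\[\big(\exists n.\,\alpha_n=1\wedge(\sigma^kz)_n\big)\leftrightarrow\lar\beta\qquad\text{for all }z:Z.\]
Assume $\alpha_n=1$ for some $n\ge k$. Then $z_{n-k}\leftrightarrow\lar\beta$ for all $z$. Taking $z=\top$ shows that $z_{n-k}$ holds for all $z$. Taking constant sequences, we see that every $t:\Sp$ with $\WLPO\to\neg\neg t$ is true. This gives $\MP$, and the case $t=\bot$ gives $\neg\neg\WLPO$. Together they contradict $\neg\LPO$.

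So $\alpha_n=0$ for all $n\geq k$, and $\lar\alpha$ is decidable. As $\alpha$ was arbitrary, $\LPO$ holds, a contradiction. Hence $\neg\Dom$ holds in the model of Theorem~\ref{thm:transfer}. For Theorem~\ref{B}(1), take $\cS=\Asm$.
\end{proof}

For the rest of this section, $\cS=\Asm$ and $\Diamond=\neg\neg$. So $\cN$ satisfies $\CT$ and $\MP$, while $\cS$ satisfies $\neg\WLPO$, $\Unif$, $\Joins$ and $\Dom$.

Suppose $Z\subseteq\Sp^\N$ contains $\top$, and contains $(z_n\vee(t\wedge z'_n))_n$ whenever $z\le z'$ lie in $Z$ and $t:\Sp$. Apply Lemma~\ref{lem:phoa} along these paths. It shows that $Z$ is connected and that every map $Z\to\Sp$ is monotone. This covers the next two models.

\subsection{Dominance without countable joins}

\begin{proof}[Proof of Theorem~\ref{B}(2)]
Let $Z$ consist of the increasing sequences in $\Sp$ which have a true term, and let $\sigma z=(\bot,z_0,z_1,\dots)$.

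Every $u:Z\to\Sp$ lies in $\overline\Sp$. Since this claim is doubly negated, we may distinguish two cases. If there is no $z$ with $\neg u(z)$, then $u$ is constantly true by $\MP$. Otherwise take such a $z$, and $k$ with $z_k$ true. Then $\sigma^ky\le z$ for every $y$, so $u\sigma^k$ is constantly false.

Given $\alpha:\NI$ and $A:\overline\Sp{}^\N$, use $\Dom$ in $\cS$ to define $u:\overline\Sp$ by
\[u(z):=\exists n.\,\alpha_n=1\wedge A_n(z).\]
We claim that $u\leftrightarrow\exists n.\,\alpha_n=1\wedge A_n$ is forced. The construction commutes with the action of $M$, so it suffices to show that one side is forced exactly when the other is. From right to left we use Lemma~\ref{lem:points}. If $u$ holds everywhere, then $\alpha_n=1$ for a unique $n$, and $A_n$ holds everywhere. This forces the right side. So $\cN$ satisfies $\Dom$.

Now suppose $\Joins$ is forced. As we seek a contradiction, we may take $k$ and $u$ such that $u\leftrightarrow\exists n.\,g_n\sigma^k$ is forced. Every $\sigma^kz$ has a true term, so $u$ holds everywhere by Lemma~\ref{lem:points}. Then $\exists n.\,g_n\sigma^k$ is forced, and we may take $l$ and $n$ with $g_n\sigma^{k+l}$ true everywhere. But it is false at $\sigma^{n+1}\top$.
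\end{proof}

\subsection{Countable joins without uniformity}

\begin{proof}[Proof of Theorem~\ref{B}(3)]
Let $Z=\Sp^\N$ and $\sigma z=(\top,z_0,z_1,\dots)$. We first show that for $u:Z\to\Sp$,
\begin{equation}\label{eq:cont}
u(\top)\to\neg\neg\,\exists k\,\forall z.\,u(\sigma^kz).
\end{equation}
By monotonicity, it suffices to refute the assumption that $u(\top)$ holds and every $u(\sigma^k\bot)$ fails. For $\alpha:2^\N$, let $z^\alpha_n$ say that $\alpha_0=\dots=\alpha_n=0$. If $\lar\alpha$, then $z^\alpha=\sigma^k\bot$ for some $k$, and if $\neg\lar\alpha$, then $z^\alpha=\top$. So $\MP$ gives $\lar\alpha\vee u(z^\alpha)$, and the second alternative implies $\neg\lar\alpha$. This proves $\LPO$, a contradiction.

If $\neg u(\top)$, then $u$ is constantly false by monotonicity. With~\eqref{eq:cont}, this shows that every $u:Z\to\Sp$ lies in $\overline\Sp$.

Given $A:\overline\Sp{}^\N$, use $\Joins$ in $\cS$ to define $u(z):=\exists n.\,A_n(z)$. As before, $u\leftrightarrow\exists n.\,A_n$ is forced provided that $\exists n.\,A_n$ is forced whenever $u$ holds everywhere. The first half of the clause for $\exists$ is then immediate. For the second, take $n$ with $A_n(\top)$ and apply~\eqref{eq:cont}. So $\cN$ satisfies $\Joins$.

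If $\Unif$ were forced, we could take $k$ and $\beta$ with $(\sigma^kz)_n\leftrightarrow\lar{\beta_n}$ for all $z$ and $n$. For $n=k$ this says that $z_0$ does not depend on $z$, which is false.
\end{proof}

\subsection{Uniformity without countable choice}

\begin{proof}[Proof of Theorem~\ref{B}(4)]
Let $e:2^\N\to Y$ be the quotient by the double negation of eventual equality. Equality in $Y$ is $\neg\neg$-stable, and $Y$ has two distinct elements. Let $Z=Y^\N$, and let $\sigma$ add the first term $e(0,0,\dots)$.

For $y,y':Y$ and $t:\Sp$, there is a unique element of $Y$ which equals $y'$ if $t$ and equals $y$ if $\neg t$. Uniqueness follows from stability. For existence, write $t=q\alpha$, $y=e\beta$ and $y'=e\beta'$, and take the sequence which follows $\beta$ until $\alpha$ shows a $1$ and follows $\beta'$ from then on. Working componentwise, for any $z,z':Z$ we get $h:\Sp\to Z$ with $h(\bot)=z$ and $h(\top)=z'$. By Lemma~\ref{lem:phoa}, all maps from $Z$ to $\N$ or to $\Sp$ are constant.

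Thus $Z$ is connected, and every $A:\overline\Sp{}^\N$ is a constant parameter. By Lemma~\ref{lem:points} and $\Unif$ in $\cS$, the principle $\Unif$ is forced.

In $\cN$ the map $e:2^\N\to\Delta\overline Y$ is surjective by Lemma~\ref{lem:R}. So $\CC$ would imply that every sequence in $\Delta\overline Y$ lifts along $e$. If this lifting statement were forced, the generic sequence would give $k$ and $\beta$ with $(\sigma^kz)_n=e(\beta_n)$ for all $z$ and $n$. Again $z_0$ would not depend on $z$.
\end{proof}

\section{A model of Church's thesis and countable choice}\label{sec:cc}

Let $\cE$ be the cubical model over $\Asm$. A type $A$ has a \emph{support}
\[\supp(A)(\gamma):=\tr{A(\gamma)},\]
where $\gamma$ is a cube of the context and the truncation is taken in $\Asm$. Supports inherit both $\CT$ and $\CC$ from $\Asm$, so we would like to use them as truncations. For this, every proposition with full support must become true. We cannot simply nullify all such propositions, because they occur in every universe. The proof proceeds as follows.
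\begin{itemize}
\item We define an operation $E$ which preserves size, and which makes a proposition true as soon as it has chosen points over all vertices.
\item We turn $E$ into a reflection, and show that the resulting subuniverses contain one another.
\item One small family of nullity conditions then removes the need to choose the points.
\end{itemize}
The idea of recovering choice by forgetting degeneracies comes from a model announced by Sattler~\cite{Sat}. Our argument does not depend on that model. The formalism of lex operations is from~\cite{CRS}, and the tower below is modelled on that of Bousfield and Kan~\cite{BK}.

\subsection{Forgetting degeneracies}

A \emph{face} is a map of $\square$ which inserts constants in some coordinates; identities count as faces. Every map $h$ factors uniquely as $d_hh'$, where $d_h$ is a face and $h'$ has no constant coordinate. A family $(a_f)$ indexed by maps into a cube $I$ is \emph{face-compatible} if $a_fd=a_{fd}$ for all faces $d$.

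Let $A$ be a type over $\Gamma$, let $B$ be a type over $\Gamma.A$, and let $\gamma\in\Gamma(I)$. Define
\begin{align*}
EA(\gamma)&:=\{\text{face-compatible families }a_f\in A(\gamma f)\},\\
\wt B(\gamma,a)&:=\{\text{face-compatible families }b_f\in B(\gamma f,a_f)\}\qquad(a\in EA(\gamma)),
\end{align*}
where $f$ ranges over all maps into $I$. Restriction is given by $(ag)_f=a_{gf}$. A term $b$ of $B$ gives a term $\wt b(\gamma,a)_f=b(\gamma f,a_f)$ of $\wt B$. If $B$ does not depend on $A$, then $\wt B=EB$, and this makes $E$ a functor. Define $\eta:A\to EA$ and $\mu:EEA\to EA$ by
\[\eta(a)_f=af,\qquad\mu(a)_f=(a_f)_{\id}.\]

All of this is stable under substitution in $\Gamma$, and $\wt B$ is as small as $B$, whatever the size of $A$. The following can be read off from the definitions.
\begin{enumerate}[label=(E\arabic*)]
\item $E(\Sigma_AB)\cong\Sigma_{EA}\wt B$. More generally, $E$ and $\wt{(-)}$ commute with $\Sigma$ and with products over $\N$, which are computed levelwise. Also $\wt{B\circ h}=\wt B\circ Eh$.
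\item $\wt B(\eta a)=E(Ba)$ and $Eh\circ\eta=\eta\circ h$. The functor $E$ sends the constant map at $a$ to the constant map at $\eta a$.
\item $\mu\circ\eta=\id=\mu\circ E\eta$.
\end{enumerate}

\begin{lemma}\label{lem:fib}
The family $\wt B$, and in particular $EA$, has a composition operation. If $B$ is contractible over $\Gamma.A$, then $\wt B$ is contractible over $\Gamma.EA$.
\end{lemma}
\begin{proof}
We compose from $0$ to $1$; the other direction is symmetric. We are given $(\gamma,a)$ over the cube $I\times2$, a decidable sieve $\varphi$ on $I$, and an open box in $\wt B$. The box amounts to a face-compatible family $u_g\in B(\gamma g,a_g)$, indexed by the maps $g$ into $I\times 2$ which lie over $\varphi$ or in the end $0$.

For $f:J\to I$, let $\psi_f$ be the set of maps $h$ into $J$ with $fd_h\in\varphi$. This is a decidable sieve. Over the cube $(\gamma(f\times\id),a_{f\times\id})$ of $\Gamma.A$, form the open box in $B$ with bottom $u_{(f,0)}$ and with sides
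\[(h,i)\mapsto u_{fd_h\times\id}\,(h',i)\qquad(h\in\psi_f).\]
Face-compatibility of $u$ makes the sides natural in $(h,i)$ and makes them agree with the bottom. Let $b_f$ be the composite of this box.

Restricting the box for $f$ along a face $d$ gives the box for $fd$, so $b$ is face-compatible. If $f\in\varphi$, then $\psi_f$ is total and $b_f=u_{(f,1)}$. Finally, restrict the original problem along any $g:I'\to I$. The box that it assigns to $f'$ is the original box for $gf'$, so the operation is natural in $I$.

For the second claim, use the same recipe without the last coordinate, with the extension operation of (C1) in place of composition.
\end{proof}

\begin{lemma}\label{lem:vertex}
Let $Q$ be a proposition over $\Gamma$, with a function in $\Asm$ assigning a point of $Q(\gamma)$ to each vertex $\gamma$. Then $EQ$ has a section.
\end{lemma}
\begin{proof}
We define $s(\gamma)\in Q(\gamma)$ for all cubes $\gamma$, compatibly with faces, by recursion on dimension. On vertices we use the given function. For $\gamma$ of positive dimension, the values on its proper faces glue to a partial element on the boundary, which is a decidable sieve. Composing from the least vertex along $(x,i)\mapsto\gamma(x\wedge i)$ gives some element of $Q(\gamma)$. A proposition with an element is contractible, so the partial element extends by (C1). The required section is $\gamma\mapsto(s(\gamma f))_f$.
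\end{proof}

\subsection{Local types}

In this subsection we reason inside $\cE$. Since $E$ acts on maps by a function of the type theory, it respects homotopies.

\begin{lemma}\label{lem:lex}
For $y,y':EY$ we have $\wt\Id(y,y')\simeq(y=y')$. Hence $E(a=a')\simeq(\eta a=\eta a')$, and $E$ preserves propositions. For any tower $t_m:F_{m+1}\to F_m$ we have $E(\lim F_m)\simeq\lim EF_m$.
\end{lemma}
\begin{proof}
The family $a\mapsto\Sigma_{a'}(a=a')$ is contractible. By Lemma~\ref{lem:fib} and (E1), so is $\Sigma_{y'}\wt\Id(y,y')$. Reflexivity gives an element of $\wt\Id(y,y)$, and the first claim follows. The next two follow from (E2) and Lemma~\ref{lem:fib}. For the last, write
\[\lim F_m=\Sigma_{x:\Pi_mF_m}\Pi_m(t_mx_{m+1}=x_m)\]
and apply (E1) and the first claim.
\end{proof}

Call a type $K$ \emph{acyclic} if $EK$ is contractible.

\begin{lemma}\label{lem:acyclic}
If $K$ is acyclic, then every $EA$ and every $\wt B(x)$ is $K$-null. Acyclic types are closed under identity types and $\Sigma$.
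\end{lemma}
\begin{proof}
Let $w$ be the centre of $EK$, and for $f:K\to EA$ put $r(f)=\mu(Ef(w))$. By (E2) and (E3), $r$ sends the constant map at $x$ to $x$. Also $f(x)=\mu(Ef(\eta x))=r(f)$ for each $x:K$. So $EA$ is $K$-null. The type $\wt B(x)$ is a fibre of $E(\Sigma_AB)\to EA$, so it is $K$-null too.

Closure under identity types follows from Lemma~\ref{lem:lex}. Now let $B$ be a family of acyclic types over $K$. By (E1) it suffices to show that $\wt B(w)$ is contractible. This is a $K$-null proposition. It is implied by $K$, because $x:K$ gives $\wt B(w)\simeq\wt B(\eta x)=E(Bx)$. So it holds.
\end{proof}

For a type $A$, define maps $\tau_m:A\to T_mA$ by recursion. Let $T_0A=1$. Writing $F_m(x)$ for the fibre of $\tau_m$ over $x$, put
\[T_{m+1}A:=\Sigma_{x:T_mA}E(F_m(x)),\qquad\tau_{m+1}(a):=(\tau_ma,\eta(a,\mathsf{refl})).\]
Let $TA=\lim T_mA$, with the induced map $\tau:A\to TA$. It lies in the same universe as $A$.

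\begin{lemma}\label{lem:tower}
\begin{enumerate}[label=(\roman*)]
\item The type $TA$ is null for all acyclic types, in every universe.
\item The fibres of $\tau$ are acyclic.
\item If $EA$ is equivalent to a type in $\U_k$, then so is $TA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from Lemma~\ref{lem:acyclic} and the closure properties of null types.

For (ii), limits commute with fibres, so the fibre of $\tau$ over $(x_m)$ is $\lim F_m(x_m)$. By the description of paths in a $\Sigma$-type, $F_{m+1}(x,y)$ is the fibre of $\eta:F_m(x)\to E(F_m(x))$ over $y$. The transition map $i$ is the projection from this fibre. So $\eta\circ i$ is homotopic to the constant map at $y$. By (E2) and (E3),
\[Ei=\mu\circ E\eta\circ Ei=\mu\circ E(\eta\circ i)\]
is then homotopic to the constant map at $\mu(\eta y)=y$. A tower whose transition maps are constant has a contractible limit, namely a product of singletons. Now apply Lemma~\ref{lem:lex}.

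For (iii), say \emph{small} for equivalent to a type in $\U_k$, and suppose $T_mA$ is small. Then $B(a):=(\tau_ma=x)$ is a family of small types, so $E(F_m(x))\cong\Sigma_{EA}\wt B$ is small. Hence $T_{m+1}A$ is small. By induction all $T_mA$ are small, and so is their limit.
\end{proof}

Call $A$ \emph{local} if $\tau:A\to TA$ is an equivalence. This is a proposition in the same universe as $A$. By (i), a local type is null for acyclic types of every size. Conversely, suppose $A$ is null for the acyclic types in its own universe. Then each fibre of $\tau$ is null for these types and is one of them, so it is contractible. Thus locality is exactly nullity for all acyclic types.

Let $\mathfrak B$ be the assembly of nonempty subsets $Y\subseteq\N$, where $Y$ is realized by its elements. We regard each $Y$ as an assembly in which each number realizes itself. Both $\mathfrak B$ and this family are small, and $\tr Y$ holds in $\Asm$ for $Y:\mathfrak B$.

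\begin{definition}
A type is \emph{modal} if it is local and is $\tr{\Delta Y}$-null for every $Y:\Delta\mathfrak B$. Let $\V_k$ be the type of modal types in $\U_k$.
\end{definition}

\begin{lemma}\label{lem:univ}
The types $\N$ and $\V_k$ are modal.
\end{lemma}
\begin{proof}
A face-compatible family of numbers is constant, since every cube has a vertex and every vertex of $I$ is joined to the least one by an edge. So $E\N\cong\N$, and $\N$ is local by Lemma~\ref{lem:acyclic}. It is $\tr{\Delta Y}$-null by Lemma~\ref{lem:const}.

The type $\V_k$ is $\tr{\Delta Y}$-null, with the retraction given by products. Now let $K$ be acyclic, of any size. The identity types of $\V_k$ are types of equivalences between modal types, so they are $K$-null. Hence $\V_k\to(K\to\V_k)$ is an embedding. It remains to show that any $A:K\to\V_k$ is a constant family.

Let $W=\Sigma_KA$. For $x:K$, the fibres of $A(x)\to W$ are identity types of $K$. By Lemmas~\ref{lem:acyclic} and~\ref{lem:tower}, the composite $A(x)\to W\to TW$ has acyclic fibres. These fibres are also local, so they are contractible. Thus $A(x)\simeq TW$ for all $x$.

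Next, $EW\cong\Sigma_{EK}\wt A$. Since $EK$ is contractible and $\wt A$ takes values in $\U_k$, Lemma~\ref{lem:tower}(iii) shows that $TW$ is equivalent to a type in $\U_k$. Finally, the statement that $TW$ is null for every $\tr{\Delta Y}$ is a local proposition implied by $K$, so it holds. Therefore $TW$ gives an element of $\V_k$, and $A$ is constant by univalence.
\end{proof}

\subsection{Truncations and choice}

\begin{lemma}\label{lem:supp}
For any type $A$, the support $\supp(A)$ is a modal proposition. Every map from $A$ to a modal proposition factors through it.
\end{lemma}
\begin{proof}
The fibres of $\supp(A)$ are subsingletons in $\Asm$, so all equations between its elements are automatic. Composition with no sides in $A$ therefore gives it a composition operation, and it is a proposition.

There is a map $E(\supp A)\to\supp A$ given by $x\mapsto x_{\id}$. So for $K$ acyclic, any map $K\to\supp A$ gives an element of $\supp A$, and $\supp A$ is local. A map $\tr{\Delta Y}\to\supp A$ can be evaluated, at each cube, at an element of $Y$. This is allowed since $\tr Y$ holds in $\Asm$ and the target is a subsingleton. So $\supp A$ is modal.

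For the universal property, extend the context by $\supp A$. It then suffices to find a section of a modal proposition $Q$ over $\Gamma$, given that $\tr{Q(\gamma)}$ holds in $\Asm$ for all $\gamma$ in the assembly $\Gamma_0$ of vertices.

Let $Y_\gamma\subseteq\N$ be the set of realizers of elements of $Q(\gamma)$. A realizer of the hypothesis tracks $\gamma\mapsto Y_\gamma$ as a map $\Gamma_0\to\mathfrak B$. Using choice in the metatheory, pick for each $n\in Y_\gamma$ an element of $Q(\gamma)$ realized by $n$. This is a map $Y_\gamma\to Q(\gamma)$ over $\Gamma_0$, tracked by the identity. After pulling back along $\Delta\Gamma_0\to\Gamma$, it gives a map $\Delta Y_\gamma\to Q$, and so a map $\tr{\Delta Y_\gamma}\to Q$. By nullity, $Q$ has a section over $\Delta\Gamma_0$.

Such a section assigns a point of $Q(\gamma)$ to each vertex $\gamma$. By Lemma~\ref{lem:vertex}, $EQ$ has a section over $\Gamma$. As $EQ$ is a proposition, $Q$ is acyclic. It is also local, so it is contractible.
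\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(5)]
By Lemmas~\ref{lem:univ} and~\ref{lem:supp}, the modal types form a model of univalent type theory, with universes $\V_k$ and with $\supp$ as truncation. Its empty type $\Delta0$ has no closed element.

We have $\supp(\Delta Y)=\Delta\tr Y$. By (C2) and induction on formulas, every analytic sentence true in $\Asm$ holds in the model. This includes $\CT$ and $\MP$.

Let $X$ be a family of types over $\N$. Products over $\N$ are levelwise, so at a cube $\gamma$ the two sides of
\[\Pi_n\,\supp(X_n)\to\supp(\Pi_nX_n)\]
are $\Pi_n\tr{X_n(\gamma)}$ and $\tr{\Pi_nX_n(\gamma)}$. Countable choice in $\Asm$ gives the required map, and naturality is automatic.

Dependent choice is similar. An element of $\Pi_{x:X}\supp(\Sigma_{y:X}R(x,y))$ at $\gamma$ shows that $R$ is an entire relation on the assembly $X(\gamma)$. Dependent and countable choice in $\Asm$ then give the existence of a chain in $X(\gamma)$ from any starting point, with witnesses for its steps. This is the conclusion of dependent choice at $\gamma$.
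\end{proof}

\section{Discussion}

Under Church's thesis, Knapp's five classes reduce to two:
\[\Comp=\Dis_\SD=\Dis_\R\ \subseteq\ \Par_\SD=\Par_\R.\]
The remaining inclusion is an equality exactly when $\Unif$ holds. Theorem~\ref{B} shows that the larger class can fail to be closed under composition. It can also be closed under composition, with its extents closed under countable joins, and still differ from $\Comp$. So the passage to disciplined maps in~\cite{Knapp} is necessary in the absence of choice.

Sheaves on a monoid of maps are a familiar source of models, going back at least to Johnstone's topological topos~\cite{Joh}. What matters here is that Church's thesis makes $\Sp$ connected while leaving many nonconstant maps into $\Sp$. Varying over a connected type then adds sequences of Rosolini propositions, but no sequences of numbers.

The model of Section~\ref{sec:cc} has two limitations. Its truncations satisfy the universal property assumed in~\cite{Knapp}, but we claim no judgemental computation rule for them. We have also not constructed other higher inductive types in it. Doing so would require a reflection onto the modal types, combining $T$ with nullification at the propositions $\tr{\Delta Y}$.

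\end{document}
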